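\documentclass[12pt]{iopart}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Wronskian method for bound states in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We turn the Wronskian method for one--dimensional bound states into an algorithm with guaranteed error. Its cost is polynomial in the number of digits of the well depth, of the quantum number and of the answer. The bound includes all rounding errors and requires no assumption on the number, order or separation of the turning points. We obtain energies and critical parameters and, given a lower bound on the level spacing, normalized wavefunctions. The examples include the Gaussian well and all confining polynomial potentials.
\end{abstract}

\section{Introduction}

Wronskians reduce the bound--state problem in one dimension to a single equation for the energy. Fern\'andez \cite{F11} combined this equation with Runge--Kutta integration to calculate energies, wavefunctions and critical well depths, without error bounds. The cost of that scheme is exponential in the length of the input. The grid must resolve the nodes of the wavefunction, whose number reaches the order of $\sqrt{v_0}$ in a well of depth $v_0$, and $p$ correct bits call for some $2^{p/4}$ steps.

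Other methods remove parts of this cost. Power series give many digits quickly for a fixed equation with polynomial coefficients \cite{H99}, and Pad\'e approximants give accurate critical parameters \cite{FG12}. Coefficient approximation of fixed order handles high levels of a fixed potential \cite{LVV08}. Variational methods yield guaranteed enclosures \cite{D98,L26}, but they need at least $n$ trial functions for the $n$th level.

The closest work is on phase functions. Arnold \textit{et al} \cite{AKKM24} bounded the error of the optimally truncated WKB series in the oscillatory regime. Agocs and Barnett \cite{AB22} switch adaptively between a phase function and an ordinary spectral step, and bound the residual on an oscillatory step. Bremer \cite{B22} treated turning points and showed by experiment that the running time does not depend on the frequency. Stojimirovic and Bremer \cite{SB24} proved that a discretized phase equation can be solved at sufficiently high frequency without turning points. Chow and Bremer \cite{CB25} did the same at a simple turning point and left those of higher order for future work. These theorems are not uniform when turning points merge, as they do at the bottom of a well or the top of a barrier. We know of no earlier algorithm whose cost has been proved polynomial in $\log v_0$, $\log n$ and $p$ together.

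The purpose of this paper is to give one. We borrow the switching idea from \cite{AB22} and the solution of the phase equation in a space of polynomials from \cite{B22,SB24}. (We also recall a related use of truncated power series by van der Hoeven for stiff dissipative equations.) The counting formula is that of Wittrick and Williams \cite{WW71}, and the treatment of rounded pivots follows Kahan \cite{K66}. What we add is a subdivision with provably few cells for any arrangement of turning points, a local solver that works at any precision, and a proof that all the errors together amount to a tiny shift of the energy.

In section~\ref{sec:Schro} we state the results. In section~\ref{sec:count} we show how to count the states below a given energy, and in section~\ref{sec:energies} we derive the other quantities from that count. Section~\ref{sec:examples} contains examples and section~\ref{sec:conclusions} our conclusions. Two appendices collect the facts about Wronskians and local solutions that we use.

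\section{The Schr\"odinger equation}
\label{sec:Schro}

We work with the dimensionless equation
\begin{equation}
-\frac{1}{2}\varphi''(x)+v(x)\varphi(x)=\epsilon\varphi(x),\qquad -\infty<x<\infty .
\end{equation}
Let $\epsilon_0\le\epsilon_1\le\dots$ be its min--max values. If $v$ is bounded and vanishes at infinity, these are the bound--state energies, followed by zeros when there are only finitely many. For two such potentials
\begin{equation}
|\epsilon_n(v)-\epsilon_n(\tilde v)|\le\sup|v-\tilde v| . \label{eq:lip}
\end{equation}
For an attractive well $v=v_0w$, the critical parameter $v_{0,n}$ is the infimum of the depths $v_0$ with more than $n$ bound states.

Suppose first that $v$ vanishes outside $[x_L,x_R]$ and put $\epsilon=-k^2/2$. The convergent solutions outside the interval are $L_c=e^{kx}$ and $R_c=e^{-kx}$. If $C$ and $S$ are independent solutions, the quantization condition of \cite{F11} is
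\begin{equation}
W(L_c,C)W(R_c,S)-W(R_c,C)W(L_c,S)=0 . \label{eq:quant}
\end{equation}
In a deep well its terms may be exponentially large and its roots exponentially close. We therefore count the roots instead of evaluating the determinant. Let $q=2v+k^2$ and
\begin{equation}
h_q[\varphi]=\int_{x_L}^{x_R}(\varphi'^2+q\varphi^2)\,dx+k\varphi(x_L)^2+k\varphi(x_R)^2 .
\end{equation}
Let $N(q)$ be the index of this form, that is, the largest dimension of a subspace of $H^1(x_L,x_R)$ on which it is negative definite.

Then $N(q)$ is the number of bound states below $-k^2/2$. Indeed, the integral of $\varphi'^2+q\varphi^2$ over the whole line is at least $h_q[\varphi]$, with equality when $\varphi$ is continued by multiples of $L_c$ and $R_c$. For $k=0$ we continue it by exponentials that decay arbitrarily slowly.

A number is \emph{dyadic} if its binary expansion is finite. We describe a piecewise polynomial by giving, on each piece with centre $c$ and length $r$, its coefficients in the variable $t=(x-c)/r$, $|t|\le1/2$. It has \emph{size} $B$ if the degrees are at most $d$, with $1\le d\le B$, and all end points and coefficients are multiples of $2^{-B}$ of modulus at most $2^B$.

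Cost means the number of bit operations of a deterministic algorithm, and $\tilde O$ omits logarithmic factors. We use the facts that arithmetic and elementary functions of bounded arguments with $M$ bits cost $\tilde O(M)$, and that a product of polynomials of degree $M$ with $M$--bit coefficients costs $\tilde O(M^2)$ \cite{BZ10}.

\begin{theorem}\label{th:count}
Let $q$ be a piecewise polynomial on $[x_L,x_R]$ with $J$ pieces, degree at most $d$ and size $B$. Let $\delta=2^{-B}$ and let $k\in[0,2^B]$ be a multiple of $\delta$. An integer $\hat N$ such that
\begin{equation}
N(q+\delta)\le\hat N\le N(q-\delta) \label{eq:sandwich}
\end{equation}
can be computed at cost $\tilde O(JdB^4)$. The same holds if the forms are restricted by the condition $\varphi(x_R)=0$.
\end{theorem}

We call a real function $w$ \emph{admissible} if, for some $A\ge1$, $\gamma>0$, $s\ge1$ and all $j\ge0$,
\begin{equation}
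|w(x)|\le\frac{A}{(1+|x|)^{\gamma}},\qquad |w^{(j)}(x)|\le\frac{A^{j+1}(j!)^s}{(1+|x|)^j}, \label{eq:adm}
\end{equation}
and if $w(x)$ can be evaluated to $p$ bits in time polynomial in $p$ and the length of the dyadic number $x$. The case $s=1$ is that of analytic wells, while $s>1$ also allows smooth wells of compact support.

\begin{theorem}\label{th:main}
Fix an admissible $w$ and let $v=v_0w$, $v_0>0$. The following quantities can be computed with absolute error at most $2^{-p}$.
\begin{itemize}
\item[(a)] Any energy $\epsilon_n$, at cost $\tilde O(P^{s+6})$ plus $O(P^{s+1})$ evaluations of $w$ to $O(P)$ bits, where $P=p+\log_2(2+v_0)$.
\item[(b)] Any critical parameter $v_{0,n}$, provided that $w\le0$, $w\not\equiv0$ and $\gamma>2$. The cost is as in (a), with $P=p+\log_2(2+n)$.
\item[(c)] The value at a dyadic point $x$ of the normalized bound state $\varphi_n$, taken positive far to the left. We assume given a lower bound $\Delta\in(0,1]$ for the distance from $\epsilon_n$ to the rest of the spectrum. The cost is polynomial in $p$, $\log(2+v_0)$, $\log(1/\Delta)$ and the length of $x$.
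\end{itemize}
\end{theorem}

\begin{theorem}\label{th:poly}
Let $v$ be a polynomial of even degree $d$, $2\le d\le B$, with positive leading coefficient. Let its coefficients be multiples of $2^{-B}$ of modulus at most $2^B$. Then $\epsilon_n$ can be computed with error at most $2^{-p}$ at a cost polynomial in $B$, $p$ and $\log(2+n)$.
\end{theorem}

\section{Counting the states}
\label{sec:count}

In this section we prove theorem~\ref{th:count}. Put $M=2B+12$ and $\Lambda=2^{B+1}$, so that $|q|\le\Lambda$. For a polynomial $f=\sum f_jt^j$ we write $\|f\|=\sum|f_j|$. This norm is submultiplicative.

A \emph{cell} is a piece, or an interval obtained from a piece by repeated halving. On a cell with centre $c$ and length $r$ the equation $\varphi''=q\varphi$ becomes
\begin{equation}
\frac{d^2\varphi}{dt^2}=g(t)\varphi,\qquad g(t)=r^2q(c+rt),\qquad |t|\le\frac12 .
\end{equation}
Let $Q=g(0)$. Starting from the pieces we apply the following rule.
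\begin{itemize}
\item If $\|g\|\le9M^2$, accept the cell as a \emph{Taylor cell}.
\item Otherwise, if $\|g-Q\|\le|Q|/16$, accept it as a \emph{phase cell}. In this case $|Q|\ge\frac{16}{17}\,9M^2>8M^2$.
\item Otherwise halve it.
\end{itemize}
The rule does not require us to locate any turning point.

\begin{lemma}\label{le:cells}
The subdivision ends after at most $2B+1$ levels and examines $O(JBd\log(d+1))$ cells.
\end{lemma}

\noindent\textit{Proof.} Halving replaces $g(t)$ by $\frac14g(\frac t2\pm\frac14)$, whose norm is at most $\|g\|/4$. Initially $\|g\|\le2^{2B+2}(d+1)2^B\le2^{4B+2}$. This proves the first claim.

Now fix a piece and a level, so that the centres lie on a grid of spacing $r$. If $q$ is constant on the piece, no cell is halved. Otherwise let $z_i$ be the complex zeros of the polynomial. At most $2d$ centres lie at a distance less than $r$ from one of the points $\mathrm{Re}\,z_i$. For any other centre, $g(t)/Q=\prod_i[1+rt/(c-z_i)]$, and hence
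\[
\frac{\|g-Q\|}{|Q|}\le\exp\Bigl(\sum_i\frac{r}{|c-z_i|}\Bigr)-1 .
\]
If such a cell is halved, the sum exceeds $\ln(17/16)>1/17$. Suppose that this happens for $m\ge1$ centres, and add their inequalities. On either side of $\mathrm{Re}\,z_i$ the successive centres are at distances at least $r,2r,3r,\dots$ from $z_i$. Therefore $m/17\le2d(1+\ln m)$, so that $m=O(d\log(d+1))$. Summing over levels and pieces gives the second claim. \hfill$\diamond$

\medskip

The subdivision is carried out exactly. The coefficients of $g$ have $O(dB)$ bits, and a halving consists of two scalings and a shift of the variable by $\pm1$. Such a shift costs $\tilde O(d(d+b))$ for $b$--bit coefficients \cite{GG97}, which is $\tilde O(B^3)$ here.

We divide each Taylor cell into $3M$ equal \emph{steps} and regard each phase cell as a single step. Let $x_L=x_0<\dots<x_K=x_R$ be the end points of the steps. Every step has length at least $\ell=2^{-3B-1}/(3M)$. Let $\eta$ be the largest power of two such that
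\begin{equation}
\sigma:=\frac{16\eta}{\ell}\le\frac{\delta}{4(\Lambda+1)} . \label{eq:eta}
\end{equation}
Note that $\log(1/\eta)=O(B)$.

In \ref{app:cell} we construct a real function $\tilde q$ with the following properties.
\begin{itemize}
\item[(i)] $|\tilde q-q|\le2^{-M}\Lambda\le\delta/4$.
\item[(ii)] On no step does $\varphi''=\tilde q\varphi$ have a nonzero solution vanishing at both ends. The number $\nu_j$ of negative Dirichlet eigenvalues of $-d^2/dx^2+\tilde q$ on step $j$ is known exactly.
\item[(iii)] For a solution of that equation, the integral of $\varphi'^2+\tilde q\varphi^2$ over a step is a quadratic form in the two end values. Its matrix has entries of modulus $2^{O(B)}$. These can be computed with error at most $\eta/2$, at cost $\tilde O(B^3)$ for all the steps of a cell.
\end{itemize}
Adding these $2\times2$ matrices, and adding $k$ to the first and last diagonal entries, we obtain a symmetric tridiagonal matrix $T$. In \ref{app:W} we express its entries through Wronskians. We also show there that
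\begin{equation}
\mathrm{index}\Bigl(h_{\tilde q}[\varphi]+\sum_{i,j}E_{ij}\varphi(x_i)\varphi(x_j)\Bigr)=\sum_j\nu_j+\mathrm{index}(T+E) \label{eq:WW}
\end{equation}
for every real symmetric matrix $E$.

Let $\hat T$ be the computed matrix, whose entries differ from those of $T$ by at most $\eta$. We calculate the pivots
\[
b_0=[\hat T_{00}],\qquad b_j=\bigl[\hat T_{jj}-\hat T_{j-1,j}^2/b_{j-1}\bigr],
\]
where $[\,\cdot\,]$ rounds to a nearest \emph{nonzero} multiple of $\eta$. Since $|b_{j-1}|\ge\eta$, every pivot has $O(B)$ bits. The output is
\[
\hat N=\sum_j\nu_j+\#\{j:b_j<0\}.
\]
By lemma~\ref{le:cells} and property (iii), the total cost is $\tilde O(JdB^4)$.

It remains to prove (\ref{eq:sandwich}). The $b_j$ are the exact pivots of a tridiagonal matrix $T+E$, where the diagonal entries of $E$ have modulus at most $2\eta$ and the others at most $\eta$. The operator norm of $E$ is thus at most $4\eta$. By Sylvester's law of inertia, $\hat N$ is exactly the index of the form $\hat h$ on the left of (\ref{eq:WW}).

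At either end of a step, $\varphi^2$ is at most $2/\ell$ times the integral of $\varphi'^2+\varphi^2$ over that step. Hence
\[
\Bigl|\sum_{i,j}E_{ij}\varphi(x_i)\varphi(x_j)\Bigr|\le4\eta\sum_i\varphi(x_i)^2\le\sigma\int(\varphi'^2+\varphi^2)\,dx .
\]
Since $k\ge0$, we also have $\int\varphi'^2\le h_q[\varphi]+\Lambda\int\varphi^2$. With (i) and (\ref{eq:eta}) this gives
\[
|\hat h[\varphi]-h_q[\varphi]|\le\sigma h_q[\varphi]+\frac\delta2\int\varphi^2\,dx .
\]
As $\sigma\le1/2$, it follows that
\begin{equation}
(1-\sigma)\,h_{q-\delta}\le\hat h\le(1+\sigma)\,h_{q+\delta}.
\end{equation}
Positive factors do not change an index, so (\ref{eq:sandwich}) holds. Under the condition $\varphi(x_R)=0$ we delete the last row and column of $T$, and the argument is the same. This proves theorem~\ref{th:count}.

\section{Energies, critical parameters and wavefunctions}
\label{sec:energies}

\textit{Piecewise polynomial wells.} Let $v$ have compact support, $J$ pieces, degree at most $d$ and size $B$. We apply theorem~\ref{th:count} to $q=2v+k^2$, with a size $O(B+p)$ large enough that $\delta\le2^{-p-1}$. By (\ref{eq:lip}) and (\ref{eq:sandwich}),
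\begin{equation}
\hat N>n\ \Rightarrow\ \epsilon_n\le-\frac{k^2}{2}+\frac\delta2,\qquad
\hat N\le n\ \Rightarrow\ \epsilon_n\ge-\frac{k^2}{2}-\frac\delta2 .
\end{equation}
Bisection in $k$, starting from $[0,2^{B+1}]$, encloses $\epsilon_n$ in an interval of length $2^{-p}$ after $O(B+p)$ counts. The cost is
\begin{equation}
\tilde O\bigl(Jd(B+p)^5\bigr). \label{eq:cost}
\end{equation}

\medskip\noindent
\textit{Energies.} We approximate $w$ by piecewise polynomials in the standard way (compare \cite{KMRZ15}). Let $X$ and $d$ be powers of two. Cut $[-X,X]$ at $0,\pm1,\pm2,\pm4,\dots$, and divide each of the resulting intervals into $m$ equal pieces, where $m$ is the least power of two not below $2A(d+1)^{s-1}$. Throughout a piece its length satisfies $r\le(1+|x|)/m$. By (\ref{eq:adm}), interpolation at $d+1$ equally spaced points has error at most
\[
\frac{r^{d+1}\sup|w^{(d+1)}|}{(d+1)!}\le A\Bigl(\frac{A(d+1)^{s-1}}{m}\Bigr)^{d+1}\le A\,2^{-d-1}.
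\]
The Lagrange polynomials in the variable $t$ have norm at most $(3e)^d$, so only $O(d)$ bits are lost in calculating the coefficients. Outside $[-X,X]$ we replace $w$ by zero, with error at most $AX^{-\gamma}$.

We can therefore approximate $v$ uniformly within $2^{-p-1}$ with $d$, $\log X$ and the size all $O(P)$, and with
\begin{equation}
J=O(P^{s-1}\log X)=O(P^s). \label{eq:J}
\end{equation}
Equations (\ref{eq:lip}) and (\ref{eq:cost}) now prove theorem~\ref{th:main}(a).

\medskip\noindent
\textit{Critical parameters.} At the threshold, (\ref{eq:lip}) is not enough and we need a relative bound. Write $D=\int\varphi'^2dx$ and $I=2\int|w|\varphi^2dx$, with integrals over the line. The number $Z(v_0)$ of bound states is the index of $D-v_0I$. We have
\[
\varphi(x)^2\le2\varphi(0)^2+2|x|D,\qquad \varphi(0)^2\le2\varphi(x)^2+2|x|D .
\]
Multiply the second inequality by $|w|$, integrate, and insert the result in the first. Since $\gamma>2$, we obtain $\varphi(x)^2\le c_w(1+|x|)(D+I)$ with a constant $c_w$ that depends only on $w$. Consequently, if
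\begin{equation}
c_w\int(1+|x|)|f|\,dx\le\theta<1, \label{eq:weighted}
\end{equation}
then $D-v_0I+\int f\varphi^2dx$ lies between $(1-\theta)D-(v_0+\theta)I$ and $(1+\theta)D-(v_0-\theta)I$.

We apply theorem~\ref{th:count} with $k=0$ to a piecewise polynomial approximation $q$ of $2v_0w$. Extend $q\pm\delta$ by zero outside $[-X,X]$. Both extensions have the form $2v_0w+f$. In the integral in (\ref{eq:weighted}), the tails contribute $O(v_0X^{2-\gamma})$ and the interior contributes $O(X^2)$ times the uniform error there. Choosing first $X$ and then $d$ and $\delta$, we satisfy (\ref{eq:weighted}) with size $O(\log[(2+v_0)/\theta])$. Then
\begin{equation}
Z\Bigl(\frac{v_0-\theta}{1+\theta}\Bigr)\le\hat N\le Z\Bigl(\frac{v_0+\theta}{1-\theta}\Bigr).
\end{equation}
Each count thus bounds $v_{0,n}$ from above or from below by $v_0$, up to an error $O(\theta(1+v_0))$. Sine functions on an interval where $w<0$ show that $v_{0,n}=O((n+1)^2)$. Bisection in $v_0$ with $\theta=2^{-O(P)}$ requires $O(P)$ counts, which proves theorem~\ref{th:main}(b).

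\medskip\noindent
\textit{Wavefunctions.} Let $V=Av_0\ge\sup|v|$, and let $f$ be a step function of compact support with $|f|\le1$. For complex $|\tau|<\Delta/2$, the eigenvalue of $v+\tau f$ that continues $\epsilon_n$ is analytic and stays within $\Delta/2$ of $\epsilon_n$ \cite{Kato}. For real $\tau$ it is $\epsilon_n(v+\tau f)$, by (\ref{eq:lip}). Cauchy's estimates give
\begin{equation}
\Bigl|\frac{\epsilon_n(v+\tau f)-\epsilon_n(v)}{\tau}-\int f\varphi_n^2\,dx\Bigr|\le\frac{4\tau}{\Delta},\qquad 0<\tau\le\frac\Delta4 .
\end{equation}
Part (a) applies to $v+\tau f$ once the jumps of $f$ are added to the end points of the pieces. An exponentially small $\tau$ costs only polynomially many bits, so two energies give the probability of any interval.

Next, $\int\varphi_n'^2\le2V$ and $\int\varphi_n''^2\le16V^2$. Applying $\sup y^2\le(\int y^2\int y'^2)^{1/2}$ to $\varphi_n$ and $\varphi_n'$, we find $|(\varphi_n^2)'|\le6V$. The probability of an exponentially short interval therefore gives $\varphi_n(x)^2$, and hence $|\varphi_n(x)|$, to the required accuracy.

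We need the sign only when $|\varphi_n(x)|\ge2^{-p-1}$. By the oscillation theorem \cite{T14} it is $(-1)^\nu$, where $\nu$ is the number of eigenvalues below $\epsilon_n$ of the Dirichlet problem on $(-\infty,x)$. We show that none of these eigenvalues is too close to $\epsilon_n$.

The Green's function of the whole line, with both arguments equal to $x$, is $G(\epsilon)=\int d\mu(z)/(z-\epsilon)$. The measure $\mu$ is positive and has mass $\varphi_n(x)^2$ at $\epsilon_n$. Comparison with the free particle gives $G(-V-1)\le1$. For $|\epsilon-\epsilon_n|\le\Delta/2$ and $z\ne\epsilon_n$ in the spectrum,
\[
\frac{z+V+1}{|z-\epsilon|}\le\Gamma:=1+\frac{2(V+1)}{\Delta}.
\]
Hence $|G(\epsilon)-\varphi_n(x)^2/(\epsilon_n-\epsilon)|\le\Gamma$, and $G$ does not vanish for
\[
0<|\epsilon-\epsilon_n|<\rho:=\min\{\Delta/2,\,2^{-2p-2}/\Gamma\}.
\]
But $G$ contains as a factor the value at $x$ of the solution that converges on the left. Since also $\varphi_n(x)\ne0$, the half--line problem has no eigenvalue at a distance less than $\rho$ from $\epsilon_n$. We now use the Dirichlet case of theorem~\ref{th:count} with $x_R=x$, taking $\delta$ and the errors in the energy and the potential below $\rho/4$. It returns $\nu$ exactly. This proves theorem~\ref{th:main}(c).

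\medskip\noindent
\textit{Confining polynomials.} Sine functions on $[0,1]$ give $\epsilon_n\le v_*:=5(n+1)^2+(B+1)2^B$. For $|x|\ge2^{2B+2}$ we have $v(x)\ge2^{-B-1}x^2$. Thus there is a power of two $X\ge2^{p+2}$, with $\log X=O(B+p+\log(2+n))$, such that $v\ge v_*$ for $|x|\ge X/2$. Let $\hat v$ equal $v$ on $[-X,X]$ and $v_*$ outside. Then $\epsilon_n(\hat v)\le\epsilon_n(v)$.

For the converse we use the usual localization formula. Let $\chi$ be continuous, equal to $0$ for $|x|\le X/2$ and to $\pi/2$ for $|x|\ge X$, and linear in between. Put $\varphi_1=\varphi\cos\chi$ and $\varphi_2=\varphi\sin\chi$. Since $\varphi_1'^2+\varphi_2'^2=\varphi'^2+\chi'^2\varphi^2$,
\[
\int\Bigl(\frac{\varphi'^2}{2}+\hat v\varphi^2\Bigr)\ge\int\Bigl(\frac{\varphi_1'^2}{2}+v\varphi_1^2\Bigr)+v_*\int\varphi_2^2-\frac{\pi^2}{2X^2}\int\varphi^2 .
\]
The map $\varphi\mapsto(\varphi_1,\varphi_2)$ preserves the $L^2$ norm, so the min--max principle gives $\epsilon_n(\hat v)\ge\epsilon_n(v)-\pi^2/(2X^2)$. Finally, $\hat v-v_*$ has compact support, one piece and polynomial size. Equation (\ref{eq:cost}) proves theorem~\ref{th:poly}.

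\section{Examples}
\label{sec:examples}

We first consider the two models of \cite{F11}, $w=-1/\cosh^2x$ and $w=-e^{-x^2}$. Take a complex $z$ with $|z-x|\le(1+|x|)/4$. If $|x|\le1$ then $|\mathrm{Im}\,z|\le1/2$, and if $|x|\ge1$ then $|\mathrm{Re}\,z|\ge|x|/2\ge|\mathrm{Im}\,z|$. In both cases
\[
\mathrm{Re}\,z^2\ge-\frac14,\qquad |\cosh z|^2=\sinh^2(\mathrm{Re}\,z)+\cos^2(\mathrm{Im}\,z)\ge\frac14 .
\]
Both wells are therefore bounded by $4$ on these discs, and Cauchy's estimates give (\ref{eq:adm}) with $s=1$. Since they decay at least exponentially we may take $X=O(P)$, and (\ref{eq:J}) becomes $J=O(\log P)$. For these two wells the total costs are
\begin{equation}
\tilde O\bigl([p+\log(2+v_0)]^6\bigr)\ \ \mbox{for }\epsilon_n,\qquad
\tilde O\bigl([p+\log(2+n)]^6\bigr)\ \ \mbox{for }v_{0,n}.
\end{equation}
The first bound holds uniformly from the ground state up to the threshold.

The same discs show that $w=-(1+x^2)^{-1/2}$ is admissible with $s=\gamma=1$. Parts (a) and (c) of theorem~\ref{th:main} thus cover a well with a Coulomb tail and infinitely many bound states.

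As a last example take the double well $v=v_0(x^2-1)^2$, which falls under theorem~\ref{th:poly}. Two turning points merge as the energy approaches the top of the barrier, and the low levels form doublets whose splitting is exponentially small in $\sqrt{v_0}$. Neither feature affects the cost bound. A doublet narrower than $2^{-p}$ need not be resolved, but both of its members are counted and each receives a correct enclosure.

\section{Conclusions}
\label{sec:conclusions}

The Wronskian condition can be solved with guaranteed error in time polynomial in the number of digits of the data and of the result. Two facts make this possible. A polynomial forces only a few cells to be halved at each scale, wherever its zeros lie. Moreover, the computed count is the exact count for a nearby quadratic form, so that errors are not amplified by the growth of the solutions under a barrier.

The results are theoretical, and we have not implemented the algorithm. The exponents are worst--case bounds that we have not tried to optimize. Existing phase--function codes may well be faster in double precision, and power series are preferable when many digits are needed for one fixed low level.

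The smoothness assumption cannot be reduced to a bound on two derivatives. For nonnegative potentials in the unit ball of $C^2[0,1]$, any deterministic algorithm needs of the order of $2^{p/2}$ values of the potential, in the worst case, to obtain $p$ bits of the lowest Dirichlet eigenvalue \cite{PW05}. We leave open the extension of our bounds to coupled channels.

\appendix

\section{Wronskians}
\label{app:W}

The Wronskian $W(f,g)=fg'-gf'$ of two solutions of $\varphi''=\tilde q\varphi$ is constant. Let $C$ and $S$ be solutions with $W(C,S)=1$ and define
\[
U(y,z)=C(y)S(z)-S(y)C(z).
\]
As a function of $z$ this is the solution with value $0$ and slope $1$ at $y$. On a step $[y,z]$, property (ii) says that $U=U(y,z)\ne0$. The solution with end values $\alpha$ and $\beta$ is then $\varphi(x)=[\alpha U(x,z)+\beta U(y,x)]/U$, and integration by parts gives
\begin{equation}
\int_y^z(\varphi'^2+\tilde q\varphi^2)\,dx=\bigl[\varphi\varphi'\bigr]_y^z=\frac{-\alpha^2\,\partial_yU-2\alpha\beta+\beta^2\,\partial_zU}{U}. \label{eq:step}
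\end{equation}
These are the $2\times2$ blocks of $T$. A null vector of $T$ consists of the values at the $x_i$ of a solution that joins $L_c$ and $R_c$ smoothly. Thus $\det T=0$ is the condition (\ref{eq:quant}) for the coefficient $\tilde q$.

Every $\varphi\in H^1$ is uniquely the sum of a function that vanishes at all the $x_i$ and a continuous function that solves the equation on each step. Integration by parts shows that the two parts are orthogonal with respect to $h_{\tilde q}$. The term containing $E$ depends only on the second part. The form on the left of (\ref{eq:WW}) is therefore the direct sum of the Dirichlet forms of the steps and the form with matrix $T+E$. This proves (\ref{eq:WW}).

\section{Solutions on a cell}
\label{app:cell}

Here we establish properties (i)--(iii) of section~\ref{sec:count}. Primes denote derivatives with respect to $t$. Returning to the variable $x$ multiplies the matrices by $1/r\le2^{3B+1}$.

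\medskip\noindent
\textit{Taylor cells.} We take $\tilde q=q$. On a step of length $\lambda=1/(3M)$ in $t$ we have $|g|\le\lambda^{-2}$. Sturm's comparison theorem gives $\nu_j=0$ and $U\ge\lambda\sin1$.

Choose $C(0)=S'(0)=1$ and $C'(0)=S(0)=0$. The Taylor coefficients of either solution satisfy
\[
(i+1)(i+2)\,y_{i+2}=\sum_jg_jy_{i-j}.
\]
Each use of this recurrence increases the largest coefficient by at most the factor $\max\{1,9M^2/(i+1)^2\}$. The product of all these factors is $[(3M)^{3M}/(3M)!]^2\le e^{6M}$, so $|y_i|\le e^{6M}$. For the same reason, an error at most $\xi$ in each use produces an error at most $i\xi e^{6M}$ in $y_i$.

Since $|t|\le1/2$, it follows that $O(M)$ terms with $O(M)$ bits give $C$, $S$, $C'$ and $S'$ accurately enough for (\ref{eq:step}). The recurrence and the evaluation at the $3M+1$ end points take $O(M^2)$ arithmetic operations, at total cost $\tilde O(M^3)$.

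\medskip\noindent
\textit{Phase cells.} Write $g=Q(1+f)$, where $\|f\|\le1/16$ and $|Q|\ge8M^2$. For any positive function $a(t)$, direct differentiation shows that $a^{-1/2}\exp(\pm\sqrt Q\int a\,dt)$ are exact solutions of $\varphi''=\tilde g\varphi$ with the real coefficient
\begin{equation}
\tilde g=Qa^2+\frac{3a'^2-2aa''}{4a^2}. \label{eq:kummer}
\end{equation}
The condition $\tilde g=g$ is Kummer's equation. With $a=1+u$ we have
\begin{eqnarray}
\tilde g-g&=&\frac{Q}{a^2}\,\bigl[2u-F(u)\bigr], \label{eq:res}\\
F(u)&=&f(1+u)^2-5u^2-4u^3-u^4-\frac{3u'^2-2(1+u)u''}{4Q}. \nonumber
\end{eqnarray}

We look for $u$ among the polynomials of degree at most $M$, for which $\|u'\|\le M\|u\|$ and $\|u''\|\le M^2\|u\|$. On the ball $\|u\|\le R$, the norm of $F(u)$ is at most
\[
\psi(R)=\frac{(1+R)^2}{16}+5R^2+4R^3+R^4+\frac{2R+5R^2}{32}.
\]
Expanding differences of products shows that $\psi'(R)$ is a Lipschitz constant for $F$ on this ball. At $R=1/16$ we have $\psi<1/10$ and $\psi'<1$. Let $\Pi$ discard the powers of $t$ above $M$. Then $\Phi=\frac12\Pi F$ maps the ball of radius $1/16$ into that of radius $1/20$, with Lipschitz constant $1/2$.

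We iterate $\Phi$ from $u_0=0$, with a rounding error of norm at most $\xi=2^{-M-5}$ in each iteration. The iterates remain in the ball of radius $1/16$. The residuals $\rho_i=\|u_i-\Phi(u_i)\|$ satisfy $\rho_0\le1/32$ and $\rho_{i+1}\le\rho_i/2+3\xi/2$. Thus $u=u_M$ has residual at most $2^{-M-3}$. For $|t|\le1/2$ the discarded powers contribute at most $2^{-M-1}\|F(u)\|$, so that
\[
|2u-F(u)|\le2^{-M-2}+\frac{2^{-M-1}}{10}.
\]
Since $a\ge15/16$, equation (\ref{eq:res}) gives
\begin{equation}
|\tilde g-g|\le2^{-M-1}|Q| . \label{eq:half}
\end{equation}
Each of the $M$ iterations takes a fixed number of polynomial products with $O(M)$ bits, so the cost is $\tilde O(M^3)$.

Let $\omega=\sqrt{|Q|}$, which is at least $32$, and let $\Theta=\omega\bar a$, where $\bar a=\int_{-1/2}^{1/2}a\,dt$. For $Q>0$ there is a positive solution. Hence $\nu_j=0$ and (ii) holds.

For $Q<0$ we must keep $\sin\Theta$ away from zero. Choose an odd integer $m$ with $|m\pi2^{-M}-\Theta|\le2\pi2^{-M}$. Replace $\Theta$ by $m\pi2^{-M}$, $\omega$ by this number divided by $\bar a$, and $Q$ in (\ref{eq:kummer}) by minus the square of the new $\omega$. This changes $\omega$ by at most $7\cdot2^{-M}$. In terms of the original values, it changes $\tilde g$ by at most $16\omega2^{-M}\le2^{-M-1}|Q|$. Now $|\sin\Theta|\ge2^{1-M}$. The solution $a^{-1/2}\sin(\omega\int_{-1/2}^ta\,dt)$ shows that (ii) holds with $\nu_j=\lfloor m2^{-M}\rfloor$.

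In both cases we put $\tilde q=\tilde g/r^2$. By (\ref{eq:half}) and the last estimate, $|\tilde q-q|\le2^{-M}|q(c)|$, which is (i).

Finally, let the subscripts $\pm$ denote values at $t=\pm1/2$. For $Q<0$ the form (\ref{eq:step}) is
\[
\Bigl(\omega a_-\cot\Theta+\frac{a_-'}{2a_-}\Bigr)\alpha^2-\frac{2\omega\sqrt{a_-a_+}}{\sin\Theta}\,\alpha\beta+\Bigl(\omega a_+\cot\Theta-\frac{a_+'}{2a_+}\Bigr)\beta^2 .
\]
For $Q>0$ the same formula holds with $\coth$ and $\sinh$. All the entries have modulus $2^{O(B)}$ and can be evaluated with $O(B)$ bits. In the trigonometric case we reduce $m$ modulo $2^{M+1}$ exactly. In the hyperbolic case $\Theta\ge30$, and we need only $e^{-\Theta}$, which we set to zero when it falls below the working precision. This proves (iii).

\end{document}
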